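\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{rem}[theorem]{Remark}

\title[HS conjecture for odd indices]{The Herzog-Sch\"onheim conjecture for subgroups of odd index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
According to a conjecture of Herzog and Sch\"onheim, no group can be partitioned into finitely many cosets of proper subgroups with pairwise different indices. We prove this for every group when the indices are odd. In that case some index occurs at least three times, which is best possible. We also show that pairwise disjoint cosets of proper subgroups with distinct odd indices always miss more than $1/60$ of the group.
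\end{abstract}

\maketitle

\section{Introduction}

When the integers are partitioned into finitely many, and at least two, arithmetic progressions, the largest modulus is repeated. This is the theorem of Davenport, Mirsky, Newman and Rado. Newman \cite{Newman} later showed that the largest modulus occurs at least as often as its smallest prime divisor, hence at least three times if it is odd. In 1974 Herzog and Sch\"onheim asked whether a repetition is forced in every group.

\begin{conj}[Herzog-Sch\"onheim \cite{HS}]\label{conj}
If a group $G$ is the disjoint union of cosets $x_1H_1,\ldots,x_kH_k$, where $k\geq 2$, then two of the indices $[G:H_i]$ are equal.
\end{conj}

The indices are necessarily finite, and the problem reduces to finite groups \cite{KZ}. Berger, Felzenbaum and Fraenkel settled it for nilpotent and for pyramidal groups \cite{BFF1,BFF2}, Sun for subnormal subgroups \cite{Sun}, and Margolis and Schnabel for groups of order below $1440$ \cite{MS}. More recently it was proved for simple and symmetric groups by Garonzi and Margolis \cite{GM}, for solvable groups by Menon \cite{Menon}, and for almost simple groups by Owens and Hart \cite{OH}. Each of these results either restricts the composition factors of $G$ severely or requires the subgroups to be subnormal.

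In this paper the group is arbitrary, and our only hypothesis concerns the parity of the indices.

\begin{theorem}\label{th:Odd}
Let $G$ be any group, and suppose that $G$ is the disjoint union of $k\geq 2$ cosets of subgroups of odd index. Then at least three of the $k$ indices are equal. In particular, Conjecture~\ref{conj} is true when the indices are odd.
\end{theorem}

The number three cannot be increased, however large $k$ is: a cyclic group of order $3^n$ has a partition with indices $3,3,9,9,\ldots,3^{n-1},3^{n-1},3^n,3^n,3^n$. For distinct indices we obtain a uniform gap.

\begin{theorem}\label{th:Gap}
Let $G$ be any group, and let $x_1H_1,\ldots,x_kH_k$ be pairwise disjoint cosets of proper subgroups whose indices are odd and pairwise different. Then
\[\sum_{i=1}^k\frac1{[G:H_i]}<\frac{59}{60}.\]
\end{theorem}

So Conjecture~\ref{conj} holds whenever the parts of even index cover at most $1/60$ of the group. We do not prove the conjecture in full; Remark~\ref{rem} describes what is missing.

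The criterion of \cite{GM} is that the sum $\mathcal J(G)$ of the reciprocals of the subgroup indices of $G$ is less than $2$. This sum is unbounded on direct products of simple groups \cite[Remark 5.1]{GM}, even when only odd indices are counted. We work instead with the density of the \emph{multiples} of the indices. For pairwise disjoint cosets, an Erd\H{o}s-Ko-Rado argument bounds this density by a maximum over the factors of a normal series, where $\mathcal J$ would give a product. This allows us to treat a very long range of simple groups in a single step.

In each step we split the indices at a normal subgroup and estimate a union of cosets in the quotient. This device is taken from Menon \cite{Menon}, who builds on \cite{BFF1,Sun}. The estimate used there is Sun's inequality: in a solvable group, a union of cosets is at least as dense as the set of multiples of their indices. It fails in general. For odd indices we prove it exactly when the composition factors are small, and with a small error for a further finite list of factors. After passing all simple groups whose prime divisors are below $10^8$, we replace it by a second moment bound which holds in all groups. Second moments play a similar role for large primes in the theory of covering systems \cite{BBMST}.

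Section 2 contains the general tools. Sections 3, 4 and 5 supply the information we need on small and sporadic groups, alternating groups and groups of Lie type. The two theorems are proved in Section 6. We use the Classification of Finite Simple Groups, the classification of primitive groups of odd degree \cite{Kantor,LS} and the ATLAS \cite{ATLAS}. All numerical estimates can be checked with a pocket calculator.

\section{Preliminaries}

Until Section 6 all groups are finite. Cosets are left cosets, $\mu$ is the uniform probability measure on a group, and $\E$ denotes an average. We write $p(X)$ for the largest prime dividing $|X|$.

Let $y$ be a Haar random element of $\widehat{\mathbb Z}$. Its valuations at different primes are independent, and $a\mid y$ has probability $1/a$. For a finite set $A$ of positive integers, let $\delta(A)$ be the probability that some member of $A$ divides $y$. This is the density of the multiples of $A$, and $\delta(A)\le\sum_{a\in A}1/a$. Let $\cO(X)$ be the set of odd indices of proper subgroups of $X$, and put
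\[\sigma(X)=\delta(\cO(X)),\qquad \Pi(x)=\prod_{2<r\le x}\frac r{r-1}.\]
The letter $r$ always denotes an odd prime.

\begin{lemma}\label{lem:density}
\begin{enumerate}
\item Let $A$ be a finite non-empty set of odd integers with no prime divisor above $x\ge3$. Let $A^*$ consist of all odd multiples of members of $A$ with no prime divisor above $x$. Then
\[\sum_{a\in A}\frac1a<\sum_{u\in A^*}\frac1u=\Pi(x)\,\delta(A).\]
\item Let $a_{ij}$ be positive integers, where $i$ runs over a finite set and $1\le j\le t$, and let $y_1,\ldots,y_t$ be independent copies of $y$. Then
\[\delta(\{a_{i1}\cdots a_{it}\}_i)\le \Pr(\text{there is $i$ with $a_{ij}\mid y_j$ for all $j$}).\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The number $\prod_{r\le x}r^{v_r(y)}$ takes each of its possible values $u$ with probability $1/(u\Pi(x))$. The inequality is strict because $A^*$ is infinite.

(2) We replace the condition $a_{i1}\cdots a_{it}\mid y$ by the conditions $a_{ij}\mid y_j$, one prime $p$ at a time. Fix all valuations at the other primes, and consider those $i$ which satisfy their current conditions there. For each such $i$, the old and the new condition at $p$ have the same probability. The old events are nested, so the probability of the union does not decrease.
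\end{proof}

Call a family of subgroups of $X$ \emph{tame} if
\[\mu\Big(\bigcup_iC_i\Big)\ge\delta(\{[X:H_i]\}_i)\]
for all cosets $C_i$ of members $H_i$ of the family. By \cite[Theorem 3.1]{Sun}, the family of all subgroups of a solvable group is tame. A \emph{chain} is a set of integers totally ordered by divisibility. A subgroup $H$ \emph{induces} the subgroup $(H\cap Y)Z/Z$ in a section $Y/Z$. The index of $H$ is the product of the indices of the subgroups it induces in the factors of a subnormal series.

\begin{lemma}\label{lem:union}
Let $C_i$ be cosets of subgroups $H_i\le X$, and put $A=\{[X:H_i]\}_i$.
\begin{enumerate}
\item If $A$ is a union of two chains, then the $H_i$ form a tame family.
\item If $N\unlhd X$ and the $H_iN/N$ form a tame family, then
\[\delta(A)\le\E_{g\in X}\,\delta(\{[N:H_i\cap N]\ :\ g\in C_iN\}).\]
\item If the $H_i$ induce a tame family in each factor of a composition series of $X$, then they form a tame family.
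\item If the members of $A$ are odd and have no prime divisor above $x\ge3$, then $\delta(A)^2\le\Pi(x)\,\mu(\bigcup_iC_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lagrange's theorem, cosets of indices $a$ and $b$ meet in a set of measure at most $1/\operatorname{lcm}(a,b)$.

(1) Every subset of $A$ has at most two minimal elements under divisibility. If there is one, there is nothing to prove. If there are two, say $a$ and $b$, then two corresponding cosets already cover at least $1/a+1/b-1/\operatorname{lcm}(a,b)=\delta(\{a,b\})$.

(2) Put $h_i=[X:H_iN]$ and $\ell_i=[N:H_i\cap N]$. By Lemma~\ref{lem:density}(2), tameness and Fubini's theorem,
\[\delta(A)\le\E_y\,\delta(\{h_i:\ell_i\mid y\})\le\E_y\,\mu\Big(\bigcup_{\ell_i\mid y}C_iN\Big)=\E_g\,\delta(\{\ell_i:g\in C_iN\}).\]

(3) Apply (2) with $N$ the first proper term of the series. For $g\in C_iN$, the set $g^{-1}C_i\cap N$ is a coset of $H_i\cap N$. By induction, the term belonging to $g$ in (2) is at most the proportion of $gN$ covered by the $C_i$.

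(4) Keep one coset $C_a$ for each $a\in A$. Partition $A^*$ into sets $A_a$ consisting of multiples of $a$, and put $f=\sum_{a\in A}\sum_{u\in A_a}(a/u)\mathbf 1_{C_a}$. Then $\E f=\Pi(x)\delta(A)$. For $u\in A_a$ and $v\in A_b$ we have $ab\,\mu(C_a\cap C_b)\le\gcd(a,b)\le\gcd(u,v)$. Hence
\[\E f^2\le\sum_{u,v\in A^*}\frac1{\operatorname{lcm}(u,v)}\le\prod_{r\le x}\frac{1+1/r}{(1-1/r)^2}\le\Pi(x)^3 .\]
Now use $(\E f)^2\le\mu(\operatorname{supp}f)\,\E f^2$.
\end{proof}

The next lemma exploits disjointness. Its proof ends with the continuous form of Katona's circle argument, cf.\ \cite{DF}.

\begin{lemma}\label{lem:packing}
Let $X=X_0\ge X_1\ge\cdots\ge X_t=1$ be normal subgroups of $X$ with $\sigma(X_{j-1}/X_j)\le\tau\le1/3$ for all $j$. If $z_iK_i$ are pairwise disjoint cosets of proper subgroups of odd index in $X$, then $\delta(\{[X:K_i]\}_i)\le\tau$.
\end{lemma}

\begin{proof}
Let $a_{ij}$ be the index of the subgroup induced by $K_i$ in $X_{j-1}/X_j$, and put $T_i=\{j:a_{ij}>1\}\ne\emptyset$. Suppose $T_i\cap T_{i'}=\emptyset$. Then one of $K_i$, $K_{i'}$ contains $X_{t-1}$, and induction in $X/X_{t-1}$ gives $K_iK_{i'}=X$. This forces $z_iK_i$ to meet $z_{i'}K_{i'}$. So any two of the sets $T_i$ intersect.

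Let $R$ be the random set of those $j$ for which some member of $\cO(X_{j-1}/X_j)$ divides $y_j$. By Lemma~\ref{lem:density}(2), it suffices to show that $R$ contains some $T_i$ with probability at most $\tau$. The events $j\in R$ are independent, and by monotonicity we may assume that each has probability exactly $\tau$.

Choose independent uniform points $\xi_1,\ldots,\xi_t$ of $\mathbb R/\mathbb Z$. For each $s\in\mathbb R/\mathbb Z$, the set $R(s)=\{j:\xi_j\in[s,s+\tau)\}$ is distributed as $R$. Two points $s$ for which $R(s)$ contains some $T_i$ have distance less than $\tau$. As $\tau\le1/3$, all such points lie in one arc of length $\tau$. Averaging over $s$ finishes the proof.
\end{proof}

For a simple group $S$, possibly abelian, let $d_r(S)$ be the least $d$ such that $S$ is a section of $\GL(d,r)$. The following extends the divisibility lemma for solvable groups in \cite[Section 4]{Menon}.

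\begin{lemma}\label{lem:layer}
Let every simple quotient of $L$ be isomorphic to $S$. If $S$ has prime order $p$, assume that $p(T)<p$ for every other composition factor $T$ of $L$. Then
\[\sigma(L)\le\sigma(S)+\sum_{r\,\mid\,|L|}r^{-d_r(S)}.\]
\end{lemma}

\begin{proof}
Every member of $\cO(L)$ is a multiple of the degree $n$ of a primitive quotient $P$ of $L$. We show that $n\in\cO(S)$ or $r^{d_r(S)}\mid n$ for some $r$. As $n$ is odd, $P$ is affine, almost simple, or in product action \cite{LS}. Note that every non-trivial quotient of $P$ maps onto $S$.

If $P$ is affine and $n=r^d$, then either $P\cong S$ has order $r$, or $P$ has a non-trivial quotient inside $\GL(d,r)$ and $d\ge d_r(S)$. In product action, $n=n_0^k$ and $P$ has a non-trivial quotient inside the symmetric group of degree $k$. This embeds in $\GL(k,r)$, so $k\ge d_r(S)$ for any $r\mid n_0$.

Let $P$ be almost simple with socle $T$. If $P=T$, then $n\in\cO(S)$. Otherwise, since $\operatorname{Out}(T)$ is solvable, $S$ has prime order $p$ dividing $|\operatorname{Out}(T)|$, and $p>p(T)$. Then $T$ is of Lie type with a field automorphism of order $p$. If $c$ is the characteristic, a primitive prime divisor of $c^p-1$ divides $|T|$. It exceeds $p$, a contradiction.
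\end{proof}

We divide the simple groups into three classes.
\begin{itemize}
\item $\cS_1$ consists of the groups of prime order at most $61$, the groups $A_n$ with $5\le n\le11$, the groups $\PSL(2,q)$ with $4\le q\le64$, and
\begin{gather*}
\PSL(3,q)\ (q=3,4,5,7),\quad\PSL(4,3),\quad\PSL(5,2),\quad\PSU(3,3),\\
\PSU(3,4),\quad\PSU(4,2),\quad\PSp(6,2),\quad\Sz(8),\quad\mathrm M_{11}.
\end{gather*}
\item $\cS_2$ consists of $\mathrm M_{23}$ and the groups $A_n$ with $n$ odd, $13\le n\le65$.
\item $\cS_3$ consists of all other finite simple groups.
\end{itemize}

\section{Small and sporadic simple groups}

\begin{prop}\label{Small}
Let $S\in\cS_1$. The subgroups of odd index in $S$ form a tame family. Moreover, $\sigma(S)\le1/5$ if $p(S)\in\{5,7\}$, and $\sigma(S)\le1/p(S)$ if $p(S)\ge11$.
\end{prop}

\begin{proof}
This is clear for groups of prime order. In the left part of Table~\ref{TableSmall}, $uv$ is the odd part of $|S|$, and $u$ divides the index of every maximal subgroup of odd index \cite{ATLAS}. (For $\PSL(2,q)$ with $q$ even, the only such subgroups are the Borel subgroups.) Thus each member of $\cO(S)$ is $u$ times a divisor of $v$. In each row $v$ is a prime power, or a prime power times a prime, so its divisors form at most two chains.

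\begin{table}[ht]
\caption{Odd indices in small simple groups}\label{TableSmall}
\small
\begin{tabular}[t]{|c|c|c|}\hline
$S$&$u$&$v$\\\hline
$A_5$&5&3\\
$A_6$&15&3\\
$\mathrm M_{11}$&11&45\\
$\PSL(2,q)$, $q$ even&$q+1$&$q-1$\\
$\PSL(3,3)$&13&27\\
$\PSL(3,4)$&21&15\\
$\PSL(3,5)$&31&375\\
$\PSL(3,7)$&57&1029\\
$\PSL(4,3)$&117&405\\
$\PSU(3,3)$&63&3\\
$\PSU(3,4)$&65&15\\
$\PSU(4,2)$&9&45\\
$\Sz(8)$&65&7\\\hline
\end{tabular}\hspace{2mm}
\begin{tabular}[t]{|c|p{4.2cm}|}\hline
$S$&$\cO(S)$\\\hline
$A_7$&7, 21, 105, 315; \ 15; \ 35\\\hline
$A_8$&15, 105, 315; \ 35\\\hline
$A_9$&9, 135, 945, 2835; \ 315\\\hline
$A_{10}$&45, 945, 4725, 14175; \ 1575\\\hline
$A_{11}$&$11$ times: 1, 5, 15, 45, 945, 4725, 14175; \ 525, 1575\\\hline
$\PSL(5,2)$&31, 155, 465, 3255, 9765; 1085\\\hline
$\PSp(6,2)$&63, 315, 945, 2835; \ 135\\\hline
\end{tabular}
\end{table}

The right part lists $\cO(S)$, with chains separated by semicolons. For $A_8\cong\PSL(4,2)$, $\PSL(5,2)$ and $\PSp(6,2)$ these are the indices of the parabolic subgroups. The other rows come from the maximal subgroups of odd index. In $A_7$ these have index $7$, $15$, $21$ or $35$. In $A_9$ they are isomorphic to $A_8$, in $A_{10}$ to $S_8$ or $2^4{:}S_5$, and in $A_{11}$ to $A_{10}$, $S_9$ or $(A_8\times3){:}2$. Here $\cO(S_8)=\{35,105,315\}$, and $S_8$ is the only maximal subgroup of odd index in $S_9$ up to conjugacy.

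Let $S=\PSL(2,q)$ with $q$ odd, $7\le q\le61$ and $q\ne9$. Let $v\le15$ be the odd part of whichever of $q\pm1$ is divisible by $4$. By Dickson's list \cite[II.8.27]{Huppert}, the odd part of the order of a proper subgroup of odd index divides $v$, or lies in $\{3,15\}$ (in $\{3,21\}$ if $q=49$). As $v$ is a prime power, $1$ or $15$, we again have at most two chains. All members of $\cO(S)$ are multiples of $p(S)$.

The bounds for $\sigma(S)$ follow from these data, using $\delta(\{7,15\})=1/5$. Tameness follows from Lemma~\ref{lem:union}(1), except for three cosets in $A_7$ of indices $15$, $21$, $35$. We must show that these cover at least $2520\,\delta(\{15,21,35\})=312$ elements.

The three subgroups are $H\cong\PSL(3,2)$, the stabilizer $K$ of a pair and the stabilizer $L$ of a triple, of orders $168$, $120$, $72$. Since $H$ is transitive on pairs, the first two cosets meet in $8$ elements. The third meets each of the others in $24$ or in at most $12$ elements. If one of these intersections has at most $12$ elements, the union has at least $360-8-24-12=316$. Otherwise $H\cap L$ and $K\cap L$ have order $24$ and meet in at most $8$ elements, so their product is $L$. Then the three cosets have $8$ common elements, and their union has $360-56+8=312$.
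\end{proof}

\begin{prop}\label{Sporadic}
If $S\in\cS_3$ is sporadic or the Tits group, then $\sigma(S)\le1/77$. Moreover, $\sigma(\mathrm M_{23})=1/23$, and the members of $\cO(\mathrm M_{23})$ not divisible by $8855$ form two chains.
\end{prop}

\begin{proof}
For $\mathrm M_{12}$, $\mathrm M_{22}$, $\mathrm M_{24}$, $\mathrm J_1$, $\mathrm J_2$, $\mathrm{HS}$, $\mathrm{Co}_3$, every member of $\cO(S)$ is a multiple of $495$, $77$, $253$, $209$, $105$, $825$, $170775$, respectively. For $\mathrm{McL}$ it is a multiple of $275$ or $2025$ \cite{ATLAS}. For the other groups, the number of isomorphism types of maximal subgroups divided by the least index is below $1/77$; see \cite[Table 1]{GM}.

The maximal subgroups of odd index in $\mathrm M_{23}$ are $\mathrm M_{22}$, of index $23$, the groups $\PSL(3,4){:}2$ and $2^4{:}A_7$, of index $253$, and one class of index $7\cdot253$. By the above, each member of $\cO(\mathrm M_{23})$ is $23$ or $253e$, where $e\mid315$ and either $e\in\{1,15\}$ or $7\mid e$. Removing the multiples of $8855=35\cdot253$ leaves $e\in\{1,7,21,63\}\cup\{15\}$.
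\end{proof}

\section{Alternating groups}

For $a,b\ge2$ put
\[w(a,b)=\frac{(ab)!}{a!^b\,b!}=\prod_{j=1}^b\binom{ja-1}{a-1}.\]
If this number is odd, the factor with $j=2$ shows that $a$ is a power of $2$.

\begin{lemma}\label{lem:alt}
Let $n\ge12$ and let $H\le A_n$ have odd index $d$. Then $\binom nk\mid d$ for some $k$ with $0\le k<n/2$ and the following property. If $k\le4$ and $n-k\ge9$, then either $d/\binom nk$ divides $k!$, or $\binom nkw(a,b)\mid d$ for some $a,b\ge2$ with $ab=n-k$.
\end{lemma}

\begin{proof}
A Sylow $2$-subgroup of $A_n$ has an orbit of length greater than $n/2$, and contains a double transposition supported in it. So $H$ has such an orbit $\Delta$ too. Put $k=n-|\Delta|$. Then $\binom nk\mid d$. If $H$ is imprimitive on $\Delta$, the second alternative holds. If it is primitive and $|\Delta|\ge9$, Jordan's theorem \cite[Section 3.3]{DM} shows that $H$ induces at least $\Alt(\Delta)$. The conjugates of the double transposition then generate $\Alt(\Delta)$, which has index $k!$ in the stabilizer of $\Delta$ in $A_n$.
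\end{proof}

For odd $n\ge13$ and $j\in\{3,5\}$, bounding all terms after the second by the third gives
\begin{equation}\label{eq:binom}
\binom nj\sum_{j\le k<n/2}\binom nk^{-1}\le1+\frac{j+1}{n-j}+\frac{(j+1)(j+2)(n-2j-3)}{2(n-j)(n-j-1)}<3.
\end{equation}

\begin{prop}\label{Alternating}
If $A_n\in\cS_2$, then $\sigma(A_n)\le1/13$. If $A_n\in\cS_3$, then $\sigma(A_n)\le\min\{0.015,\,2/n\}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:alt}, each member of $\cO(A_n)$ is a multiple of an odd $\binom nk$ with $1\le k<n/2$, or of an odd $w(a,b)$ with $ab=n$. For $n=12,13,14$ these numbers are multiples of $165$, $13$, $91$, respectively.

If $n\ge15$ is odd, no $w(a,b)$ occurs, and \eqref{eq:binom} gives $\sigma(A_n)\le1/n+3/\binom n3$. This is below $1/13$ and $2/n$, and it is below $0.015$ when $n\ge67$.

If $n\ge16$ is even, then $k$ is even. Apart from $\binom n2$ there are at most $n/4+\log_2n\le n/2$ numbers to consider. Each is at least $\binom n4$; for $w(a,b)$ this follows from the product formula. Hence $\sigma(A_n)\le1/\binom n2+\frac n2/\binom n4$, which is below $0.013$ and $2/n$.
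\end{proof}

\begin{prop}\label{Bad}
There is a finite set $\cB$ with $\delta(\cB)<0.002$ such that, in every $S\in\cS_2$, the subgroups whose index is odd and divisible by no member of $\cB$ form a tame family.
\end{prop}

\begin{proof}
Let $\cB$ consist of
\begin{itemize}
\item the numbers $1287$, $3003$, $5005$, $8855$;
\item the $\binom nk$ with $n$ odd, $21\le n\le65$ and $5\le k<n/2$;
\item the $w(a,b)>10^6$ with $a$ a power of $2$ and $ab\le64$.
\end{itemize}
The reciprocals of the first kind add up to less than $0.00143$. By \eqref{eq:binom} and the identity $\sum_{n\ge22}\binom n5^{-1}=\frac54\binom{21}4^{-1}$, those of the second kind add up to at most $3\binom{21}5^{-1}+\frac{15}8\binom{21}4^{-1}<0.00047$. There are at most $57$ numbers of the third kind. So $\delta(\cB)<0.002$.

By Lemma~\ref{lem:union}(1), it is enough to cover the remaining odd indices $d$ by two chains. For $\mathrm M_{23}$ this is Proposition~\ref{Sporadic}. For $A_n$ take $k$ from Lemma~\ref{lem:alt}. When $n\le19$, the only odd $\binom nk$ with $5\le k<n/2$ are $1287$, $3003$, $5005$ and $6435=5\cdot1287$. Hence $k\le4$ for all $n$.

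Suppose $\binom nkw(a,b)\mid d$. Then $ab=n-k$ is even, and $ab\ge12$ because $\binom{13}3$ is even. If $ab=12$, then $13\mid\binom nk$ and $w(a,b)\in\{5775,10395\}$, so $5005\mid d$. Further, $w(2,7)=27\cdot5005$ and $w(8,2)=6435$, and all other values exceed $10^6$. So this case does not occur. Therefore $d$ is an odd member of
\[\Big\{1,\ n,\ \binom n2,\ 3\binom n3\Big\}\qquad\text{or}\qquad\Big\{\binom n3,\ \binom n4,\ 3\binom n4\Big\}.\]
The first set is a chain. The odd members of the second also form a chain: if $\binom n3$ is odd, then $n\equiv3\pmod4$, and so $\binom n3$ divides $\binom n4$.
\end{proof}

\section{Simple groups of Lie type}

Let $S$ be a simple group of Lie type with field parameter $q$, the $f$-th power of a prime. Write $m$ for the least index of a proper subgroup, as listed in \cite[Table 4]{GMPS}, and $\ell$ for the number of different odd indices of maximal subgroups. Then
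\begin{equation}\label{eq:lm}
p(S)\le m,\qquad\sigma(S)\le\ell/m.
\end{equation}

If $q$ is even, the maximal subgroups of odd index are parabolic. Now let $q$ be odd and $S$ classical of dimension $n\ge3$, with $n\ge7$ in the orthogonal case. By \cite{Kantor,LS}, in the form given in \cite{Maslova}, a maximal subgroup of odd index is one of the following, up to automorphisms.
\begin{enumerate}
\item[(a)] A subfield subgroup with parameter $q^{1/c}$, for an odd prime $c\mid f$.
\item[(b)] The stabilizer of a subspace, which is non-degenerate unless $S$ is linear.
\item[(c)] The stabilizer of a decomposition into subspaces of equal dimension, which are isometric and mutually orthogonal unless $S$ is linear.
\item[(d)] $\mathrm M_{10}$ in $\PSU(3,5)$; $\PSp(4,q).2$ or, for $q$ prime, $2^4.A_6$ in $\PSL(4,q)$ or $\PSU(4,q)$; $2^4.A_5$ in $\PSp(4,q)$; $\Omega(7,2)$ in $\PO(7,q)$; $\Omega^+(8,2)$ in $\PO^+(8,q)$.
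\end{enumerate}

\begin{prop}\label{Lie}
Let $S\in\cS_3$ be of Lie type and not the Tits group. Then $\sigma(S)\le0.015$, unless $S=\PSL(6,2)$, where $\sigma(S)<0.0182$. If $p(S)>10^8$, then $\sigma(S)\le4/p(S)$.
\end{prop}

\begin{proof}
\emph{The groups $\PSL(2,q)$, $q\ge67$.} If $q$ is even, then $\sigma(S)=1/(q+1)$. Let $q$ be odd, so that $p(S)\le q$. We claim that $\sigma(S)\le1/q$. For $q$ prime, every member of $\cO(S)$ is a multiple of $q$. Otherwise $q\ge81$. By Dickson's list, a maximal subgroup of odd index is then dihedral of one particular order, or $A_5$, or a subfield subgroup, and its index is at least $q^{3/2}/2$. Hence $\sigma(S)\le2(2+\log_2f)q^{-3/2}\le1/q$.

\emph{The groups $\PSL(n,q)$, $n\ge3$.} Here $m=(q^n-1)/(q-1)$. The maximal parabolic subgroups have $\lfloor n/2\rfloor-1$ indices other than $m$, each greater than $q^{n-3}m$. So they contribute at most $1/m$ to $\sigma(S)$ if $n=3$, and at most $5/(4m)$ if $n\ge4$. For even $q$ this is enough: $m\ge73$ if $n=3$, and $m\ge85$ if $n\ge4$, with the exception of $\PSL(6,2)$. For that group $\sigma(S)\le1/63+1/651+1/1395<0.0182$.

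Let $q$ be odd. If $n=3$, then $q\ge9$, and (a) and (c) give at most $1+\log_2f$ indices, each above $q^4$. So $\sigma(S)\le1/m+q^{-3}$. If $n\ge4$, all indices in (a) and (c) are multiples of $q^n$. Indeed, their part in the defining characteristic is at least $q^{n(n-1)/3}$ in (a). For a decomposition into $b$ spaces of dimension $a$, it is $q^{n^2/4}$ if $b=2$, and at least $q^{(b-1)(na-1)/2}$ if $b\ge3$. If $n=4$, then $q\ge5$; in (d), the first index exceeds $q^4$ and the second is a multiple of $q^4$. Thus
\[\sigma(S)\le\frac5{4m}+\frac2{q^4}\quad(n=4),\qquad\sigma(S)\le\frac5{4m}+\frac1{q^n}\quad(n\ge5).\]
All three bounds are below $0.015$ and below $4/m\le4/p(S)$.

\emph{The other groups, $q$ even.} Now $\ell$ is at most the rank of the $BN$-pair. Then \eqref{eq:lm} gives $\sigma(S)\le0.015$ except for $\PSp(4,4)$, $\PSp(8,2)$, $\PO^+(8,2)$ and $\PO^-(8,2)$. Their maximal parabolic indices are, respectively,
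\[\{85\},\quad\{255,2295,5355,11475\},\quad\{135,1575\},\quad\{119,765,1071\},\]
so the bound holds for them too.

\emph{The other groups, $q$ odd.} From (a)--(d) we see that $\ell-\log_2f$ is at most $n+1$ for unitary groups, $n/2$ for symplectic groups and $2n-1$ for orthogonal groups. In the last case we allow two isometry types for each dimension in (b) and in (c). For exceptional groups, $\ell\le C+\log_2\log_2q$ with the constants $C\le166$ of \cite[Table 5]{GM}. Then \eqref{eq:lm} gives $\sigma(S)\le0.015$ except for $\PSU(3,5)$, $\PSU(4,3)$, $\PO(7,3)$ and $\mathrm G_2(3)$. In these groups every member of $\cO(S)$ is a multiple of $175$, $567$, $351$, $351$, respectively \cite{ATLAS}.

Finally, let $S$ be non-linear with $p=p(S)>10^8$. The factorization of $|S|$ into cyclotomic values and the formulas for $m$ give $m\ge p^{3/2}/2$. Since $m\ge q^{n-2}$ for classical groups, the counts above give $\ell\le170+3\log_2m$. This is less than $m^{1/3}$, because $m>10^8$. So $\sigma(S)\le m^{-2/3}\le2/p$.
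\end{proof}

\section{Proof of the main theorems}

Let $x_iH_i$ be finitely many pairwise disjoint cosets of proper subgroups of a group $G$. Assume that the indices $n_i=[G:H_i]$ are odd and that each value occurs at most $M$ times, where $M\in\{1,2\}$. After factoring out the core of $\bigcap_iH_i$, we may assume that $G$ is finite.

Put $N_k=10^{8\cdot2^k}$ for $k\ge0$. We distribute the simple groups into the blocks $b=1,2,\ldots$ of Table~\ref{TableBlocks}. The order of a group in one of the first $b$ blocks has no prime divisor above $P_b$. The last two bounds for $\Pi(P_b)$ follow from $2\Pi(x)<e^\gamma(\ln x+1/\ln x)$, where $\gamma$ is Euler's constant \cite[(3.30)]{RS}.

\begin{table}[ht]
\caption{The blocks of simple groups $S$, with $p=p(S)$ and $k\ge1$}\label{TableBlocks}
\begin{tabular}{|c|l|c|c|c|}\hline
$b$&Groups&$P_b$&$\Pi(P_b)\le$&$\tau_b$\\\hline
1&$\cS_1$, $p\le3$&3&$3/2$&$1/3$\\
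2&$\cS_1$, $p=5$&5&$15/8$&$0.253$\\
3&$\cS_1$, $p=7$&7&$35/16$&$0.223$\\
4&$\cS_1$, $11\le p\le31$&31&$3.28$&$0.15$\\
5&$\cS_1$, $37\le p\le61$&61&$3.8$&$0.078$\\
6&$\cS_2$&61&$3.8$&$0.084$\\
7&$\cS_3$, $p\le N_0$&$N_0$&$16.5$&$0.022$\\
$7+k$&$\cS_3$, $N_{k-1}<p\le N_k$&$N_k$&$16.5\cdot2^k$&$(\ln N_{k-1})/N_{k-1}$\\\hline
\end{tabular}
\end{table}

List the isomorphism types of composition factors of $G$ as $T_1,\ldots,T_t$, block by block. Within a block, order them by $p(T)$, and put the cyclic group first in case of a tie. Let $G_j$ be the smallest normal subgroup of $G$ such that all composition factors of $G/G_j$ are among $T_1,\ldots,T_j$. Thus $G_0=G$ and $G_t=1$.

\begin{lemma}\label{lem:tau}
If $T_j$ belongs to block $b$, then $\sigma(G_{j-1}/G_j)\le\tau_b$.
\end{lemma}

\begin{proof}
Put $L=G_{j-1}/G_j$, $S=T_j$, $p=p(S)$ and $d_r=d_r(S)$. If $G_{j-1}$ mapped onto some $T_i$ with $i<j$, the intersection of the kernels of all such maps would contradict the minimality of $G_{j-1}$. So $S$ is the only possible simple quotient of $L$. By our ordering, Lemma~\ref{lem:layer} applies and gives $\sigma(L)\le\sigma(S)+\alpha$, where $\alpha=\sum_{r\mid|L|}r^{-d_r}$.

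Unless $S$ is non-abelian and $b\in\{6,7\}$, only primes $r\le p$ occur in $\alpha$. We have $d_p\ge2$. For $r<p$, the number $d_r$ is at least the order of $r$ modulo $p$, and this order is at least $3$.

If $b=1$, the members of $\cO(L)$ are powers of $3$. For $2\le b\le5$ we use Proposition~\ref{Small}. It bounds $\sigma(L)$ by $1/5+5^{-2}+3^{-4}$ if $p=5$, and by $1/5+7^{-2}+3^{-6}+5^{-6}$ if $p=7$. For $p\ge11$ it gives $1/p+p^{-2}+0.05$, since $\sum_rr^{-3}<0.05$.

Let $b\in\{6,7\}$. We claim that $\alpha<0.007$. If $S$ is cyclic, then $p\ge67$, so $d_3\ge6$ and $d_5\ge5$, and
\[\alpha\le3^{-6}+5^{-5}+\sum_{r\ge7}r^{-3}+67^{-2}<0.0067.\]
Let $S$ be non-abelian. The non-abelian simple sections of $\GL(4,3)$ lie in $\cS_1$, and those of $\GL(3,r)$ are among $A_5$, $A_6$, $\PSL(2,7)$, $\PSL(2,r)$, $\PSL(3,r)$; see \cite{ATLAS} and \cite[Tables 8.1--8.4]{BHR}. So $d_3\ge5$, and $d_r\ge4$ for $r\ge5$ with at most one exception. The exception is $S=\PSL(2,r)$ with $r\ge67$ and $d_r=2$, or $S=\PSL(3,r)$ with $r\ge11$ and $d_r=3$. Hence
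\[\alpha\le3^{-5}+\sum_{r\ge5}r^{-4}+\max\{67^{-2},\,11^{-3}-11^{-4}\}<0.00412+0.00215+0.00069.\]
This proves the claim. Propositions~\ref{Sporadic}, \ref{Alternating} and \ref{Lie} now give the lemma for these blocks, except when $S=\PSL(6,2)$. There $7$ divides $|S|$, so $d_3\ge6$ and $\sigma(L)<0.0182+3^{-6}+0.00215<0.022$.

Let $b\ge8$. Then $\sigma(S)\le4/p$ by Propositions~\ref{Alternating} and \ref{Lie}. If $r<p$ has order $e$ modulo $p$, then $p$ divides $(r^e-1)/(r-1)$, so $r^{d_r}\ge(r-1)p$. Therefore
\[\sigma(L)\le\frac4p+\sum_{r\le\sqrt p}\frac1{(r-1)p}+\sum_{r>\sqrt p}\frac1{r^3}+\frac1{p^2}\le\frac{5.5+\frac14\ln p}p\le\frac{\ln p}p\le\tau_b.\qedhere\]
\end{proof}

Let $F_0=G$, and let $F_b$ be the term of the series $(G_j)$ reached at the end of block $b$. Put
\[E_b=G\setminus\bigcup_{F_b\le H_i}x_iH_i,\qquad\nu_b=\mu(E_b).\]
The set $E_b$ is a union of cosets of $F_b$. By disjointness,
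\begin{equation}\label{eq:contain}
x_iH_iF_b\subseteq E_b\quad\text{whenever }F_b\not\le H_i.
\end{equation}
The sequence $(\nu_b)$ is non-increasing, starts at $\nu_0=1$, and is eventually equal to $\nu_\infty:=1-\sum_i1/n_i$.

\begin{lemma}\label{lem:step}
\begin{enumerate}
\item If $b\le6$ and $\nu_{b-1}>0$, then $\nu_{b-1}-\nu_b<M\,\Pi(P_b)\,\tau_b\,\nu_{b-1}$.
\item $\nu_6-\nu_7\le M\,\Pi(P_7)\,(\tau_7\nu_6+0.002\,\nu_5)$.
\item If $b\ge8$, then $\nu_{b-1}-\nu_b\le M\,\Pi(P_b)\sqrt{\Pi(P_{b-1})\,\tau_b\,\nu_{b-1}\,\nu_5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=F_{b-1}$, and let $I$ be the set of $i$ with $F_b\le H_i$ and $F\not\le H_i$. Then $\nu_{b-1}-\nu_b=\sum_{i\in I}1/n_i$, and we may assume $I\ne\emptyset$. For $i\in I$ write $n_i=h_i\ell_i$, where $h_i=[G:H_iF]$ and $\ell_i=[F:H_i\cap F]$. Put
\[I_y=\{i\in I:\ell_i\mid y\},\qquad U_y=\bigcup_{i\in I_y}x_iH_iF,\qquad D_y=\delta(\{h_i:i\in I_y\}).\]
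The $n_i$ with $i\in I$ divide $|G/F_b|$, so Lemma~\ref{lem:density} gives
\begin{equation}\label{eq:mass}
\nu_{b-1}-\nu_b<M\,\Pi(P_b)\,\E_yD_y.
\end{equation}

Fix $g\in G$. For the $i\in I$ with $g\in x_iH_iF$, the sets $g^{-1}x_iH_i\cap F$ are pairwise disjoint cosets of proper subgroups of $F$. These subgroups contain $F_b$ and have indices $\ell_i$. By Lemmas~\ref{lem:packing} and \ref{lem:tau}, applied to $F/F_b$, the probability that $g\in U_y$ is at most $\tau_b$. By \eqref{eq:contain}, it is zero unless $g\in E_{b-1}$. Hence
\begin{equation}\label{eq:U}
\E_y\,\mu(U_y)\le\tau_b\,\nu_{b-1}.
\end{equation}
It remains to compare $D_y$ with $\mu(U_y)$.

If $b\le6$, all composition factors of $G/F$ lie in $\cS_1$. So $D_y\le\mu(U_y)$ by Proposition~\ref{Small} and Lemma~\ref{lem:union}(3). This gives (1).

Let $b\ge7$. The subgroups of odd index in $G/F_5$ form a tame family, for the same reason. Applying Lemma~\ref{lem:union}(2) to $F_5/F\unlhd G/F$, we get
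\[D_y\le\E_{g\in G}\,D_{y,g},\qquad D_{y,g}=\delta(\{[F_5:H_iF\cap F_5]\ :\ i\in I_y,\ g\in x_iH_iF_5\}).\]
By \eqref{eq:contain}, $D_{y,g}=0$ for $g\notin E_5$. Let $u_{y,g}$ be the proportion of $gF_5$ lying in $U_y$, so that $\E_g\,u_{y,g}=\mu(U_y)$. This proportion is the measure of a union of cosets in $F_5/F$ whose indices are those in the definition of $D_{y,g}$.

If $b=7$, the composition factors of $F_5/F$ lie in $\cS_1\cup\cS_2$. By Propositions~\ref{Small} and \ref{Bad} and Lemma~\ref{lem:union}(3), its subgroups whose index is odd and divisible by no member of $\cB$ form a tame family. The other indices contribute at most $\delta(\cB)$. So $D_{y,g}\le u_{y,g}+0.002$, and $D_y\le\mu(U_y)+0.002\,\nu_5$. With \eqref{eq:mass} and \eqref{eq:U}, this gives (2).

If $b\ge8$, Lemma~\ref{lem:union}(4) gives $D_{y,g}^2\le\Pi(P_{b-1})\,u_{y,g}$. By the Cauchy-Schwarz inequality, $(\E_yD_y)^2\le\nu_5\,\Pi(P_{b-1})\,\E_y\,\mu(U_y)$, and (3) follows.
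\end{proof}

\begin{prop}\label{Final}
If $M=2$, then $\nu_\infty>0$. If $M=1$, then $\nu_\infty>1/60$.
\end{prop}

\begin{proof}
For $b=1,\ldots,7$, the products $\Pi(P_b)\tau_b$ are at most
\[0.5,\quad0.475,\quad0.488,\quad0.492,\quad0.297,\quad0.32,\quad0.363.\]
None exceeds $1/2$, so the strict inequality in Lemma~\ref{lem:step}(1) gives $\nu_5>0$. Put $\rho=\nu_7/\nu_5$. By parts (1) and (2) of that lemma,
\[\rho\ge(1-0.32M)(1-0.363M)-0.033M.\]
Thus $\rho>0.03$ if $M=2$, and $\rho>0.4$ if $M=1$.

Next we sum part (3) over $b=7+k$, using $\nu_{b-1}\le\nu_7$ and $\ln N_{k-1}<18.5\cdot2^{k-1}$. This gives
\[\nu_7-\nu_\infty\le M\sqrt{\nu_7\nu_5}\;\sum_{k\ge1}33\sqrt{16.5\cdot18.5}\;\frac{4^{k-1}}{\sqrt{N_{k-1}}}\le0.06\,M\sqrt{\nu_7\nu_5}.\]
Therefore
\[\nu_\infty\ge\nu_5\sqrt\rho\,(\sqrt\rho-0.06M).\]
For $M=2$ this is positive, since $\sqrt{0.03}>0.12$. For $M=1$ it exceeds $0.36\,\nu_5$, and
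\[\nu_5\ge0.5\cdot0.525\cdot0.512\cdot0.508\cdot0.703>0.047.\]
As $0.36\cdot0.047>1/60$, we are done.
\end{proof}

\textit{Proof of Theorem~\ref{th:Odd}}: Since $k\ge2$, all the subgroups are proper. If no index occurred three times, Proposition~\ref{Final} with $M=2$ would give $\sum_i1/n_i<1$. For a partition this sum equals $1$. \hfill\qed

\smallskip
\textit{Proof of Theorem~\ref{th:Gap}}: This is Proposition~\ref{Final} with $M=1$. \hfill\qed

\begin{rem}\label{rem}
Allowing the prime $2$ doubles the Euler product $\Pi$, just as allowing $M=2$ does. So this factor alone is not what keeps us from Conjecture~\ref{conj}. There are two other obstacles. First, the densities in Table~\ref{TableBlocks} grow: the group $A_5$ has subgroups of indices $5$ and $6$, and $\delta(\{5,6\})=1/3$. Second, tameness fails. Choose $a,b,c\in A_5$ of orders $2,3,5$ with $abc=1$. The cosets $\langle a\rangle$, $a\langle b\rangle$, $\langle c\rangle$ meet pairwise in three different points, so they cover $7$ elements, whereas $\delta(\{30,20,12\})=8/60$. To treat even indices along these lines, one would need accurate bounds for this loss in the simple groups of small degree.
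\end{rem}

\end{document}
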